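\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{lem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
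\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ol}{\overline}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Ann}{\operatorname{Ann}}
\renewcommand{\div}{\operatorname{div}}

\title{Sharp Zariski-Nagata purity for reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zariski-Nagata purity bounds the conductor of a section of a reciprocity sheaf
along any trait in terms of its conductors in codimension one. For a normal
crossing modulus we find the optimal bound, in every characteristic. In
characteristic zero we allow any effective divisor on any normal variety, and show
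that a power of an ideal bounds the conductors for all reciprocity sheaves as soon
as it does so for differential forms of top degree. On a smooth variety the best
constant is thus given by the log canonical threshold. These bounds survive
reduction modulo large primes, but the criterion fails in each positive
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Zariski-Nagata purity theorem of R\"ulling and Saito \cite{RS1} amounts to an
inequality between conductors. The purpose of this paper is to find the optimal form
of that inequality.

\begin{para}\label{intro:H1}
Let $k$ be a perfect field of characteristic $p\ge 0$, let $X$ be a smooth variety
over $k$, and let $D$ be an effective divisor on $X$. Denote by $B$ the reduced sum
of those components of $D$ whose multiplicity is invertible in $k$. Thus
$B=D_{\rm red}$ if $p=0$.

Suppose for the moment that $|D|$ has simple normal crossings (SNC). Let $\chi$ be a
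torsion character of $\pi_1^{\rm ab}(X\setminus |D|)$ whose Artin conductors in
codimension one are bounded by $D$, and let $h\colon C\to X$ be a smooth curve not
mapping into $|D|$. The Artin conductor of $h^*\chi$ at a point $x$ is at most
$v_x(h^*D)$. The theory of Kato \cite{Kato} and Matsuda \cite{Mat} gives more. The
Swan conductors of $\chi$ are bounded by $D-B$, and this bound is also stable under
pullback. Hence
\[\mathrm{Art}_x(h^*\chi)\le v_x(h^*(D-B))+1 .\]
The gain is $v_x(h^*B)-1$, which is unbounded as the curve varies.
\end{para}

\begin{para}\label{intro:rec}
Let $F$ be a reciprocity sheaf over $k$ in the sense of Kahn, Saito and Yamazaki
\cite{KSY}. Besides the characters above, examples include commutative algebraic
groups, differential forms, and the Brauer group. As in \cite[1.2, 1.3]{RS1}, we write
$\tF(X,D)$ for the group of sections with modulus $D$, and $c\colon F(L)\to\N$ for the
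motivic conductor of \cite{RS0}. Here $L$ is a henselian discrete valuation field of
geometric type over $k$.

Now let $X$ be a normal variety with an effective Weil divisor $D$, and put
$U=X_\sm\setminus|D|$. Let $F_\gen(X,D)$ be the group of those $a\in F(U)$ whose
conductor at each generic point of $D$ is at most the multiplicity of $D$. A
\emph{trait} of $(X,D)$ is a $k$-morphism $h\colon\Spec\sO_L\to X$, with $L$ as above,
which sends the generic point to $U$. We write $v_h$ for the valuation of the pullback
of an ideal or of a $\Q$-Cartier divisor.

By \cite[Theorem 1.6, Corollary 6.10]{RS1} we have $F_\gen(X,D)=\tF(X,D)$ whenever
$(X,D)$ has a smooth projective SNC compactification. Consequently
\begin{equation}\label{old}
c(h^*a)\le v_h(D)\qquad\text{for all } a\in F_\gen(X,D)\text{ and all traits } h .
\end{equation}
For projective $X$ this inequality is equivalent to their theorem. For general $F$, a
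sharper estimate was known when $D$ is a reduced SNC divisor. In that case
$c(h^*a)\le 1$, by Saito \cite[\S\S2, 4]{Sai23}. Our first result treats all
multiplicities and needs no compactification.
\end{para}

\begin{thm}\label{thmA}
Let $X$ be smooth, let $D$ be any effective divisor, and let $B$ be as in
\ref{intro:H1}. Let $a\in F_\gen(X,D)$ and let $h$ be a trait.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{A1} If $B=\sum B_i$ has simple normal crossings, then
\[c(h^*a)\le v_h(D-B)+\varepsilon .\]
Here $\varepsilon=1$ if some $v_h(B_i)$ is invertible in $k$, or if
$v_h(D-B)=0<v_h(B)$. In all other cases $\varepsilon=0$.
\item\label{A2} In general,
\[c(h^*a)\le v_h(D-B)+v_h(\fj_B)+1,\]
where the ideal $\fj_B$ is generated by a local equation of $B$ and its partial
derivatives.
\end{enumerate}
\end{thm}

The bound in \ref{A1} is optimal. For any prescribed multiplicities of $D$ and orders
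of contact of $h$ with its components, equality occurs for some section of $\Omega^1$
or $\G_m$ (Example \ref{ex:sharp}).

\begin{para}\label{intro:bound}
In characteristic zero we can find the optimal bounds without any assumption on the
singularities. Let $X$ be normal, $D$ an effective Weil divisor, and
$U=X_\sm\setminus|D|$. Let $\fa\subset\sO_X$ be an ideal with $\fa_{|U}=\sO_U$, and let
$\lambda\in\Q_{\ge0}$. We call $\fa^\lambda$ a \emph{conductor bound} for $(X,D)$ if
\[c(h^*a)\le\lambda\, v_h(\fa)+1\]
for every reciprocity sheaf $F$, every open $X'\subset X$, every $a\in F_\gen(X',D)$,
and every trait $h$ of $(X',D)$.

By a \emph{log resolution} we mean the blow-up $f\colon Y\to X$ of an ideal that is
trivial on $U$, such that $Y$ is smooth, $E=Y\setminus U$ is a reduced SNC divisor, and
$\fa\sO_Y=\sO_Y(-A)$ is invertible. We write $\omega_X(D)$ for the sheaf of rational
forms of top degree whose poles in codimension one are bounded by $D$.
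\end{para}

\begin{thm}\label{thmB}
Assume $p=0$ and let $f$ be any log resolution. Then $\fa^\lambda$ is a conductor bound
for $(X,D)$ if and only if
\begin{equation}\label{top}
\omega_X(D)\subset f_*\,\omega_Y(E+\lfloor\lambda A\rfloor).
\end{equation}
\end{thm}

\begin{cor}\label{corC}
Assume $p=0$. Let $D$ be any effective divisor on a smooth variety $X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\sJ$ be the multiplier ideal of $(1-\delta)D$ for small $\delta>0$. Then
\[c(h^*a)\le v_h(\sJ)+1\]
for all $F$, all $a\in F_\gen(X,D)$, and all traits $h$.
\item Let $0\le\Delta\le D$ be a $\Q$-divisor. The inequality
$c(h^*a)\le v_h(D-\Delta)+1$ holds for all $F$, $X'$, $a$, $h$ as in \ref{intro:bound}
if and only if $(X,\Delta)$ is log canonical. In particular, for $D\ne0$ the least
constant $\lambda$ in $c(h^*a)\le\lambda v_h(D)+1$ is $1-\operatorname{lct}(X,D)$.
\end{enumerate}
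\end{cor}

For example, let $D\subset\A^d$ be the cone over a smooth projective hypersurface of
degree $n\ge d$, and let $\fm$ be the ideal of the vertex. Then
$c(h^*a)\le(n-d)v_h(\fm)+1$, however large $v_h(D)$ may be.

It was shown in \cite[Theorem 7.1]{RS1} that forms of top degree obstruct purity on
singular varieties. Theorem \ref{thmB} says that they are the only obstruction to a
conductor bound. For $F=\Omega^q$ and $\lambda=0$ one recovers logarithmic extension
theorems for differential forms, as in \cite[Theorem 1.5]{GKKP} and \cite{KeS}. The
principle that top forms control the extension of the other forms is due to Kebekus and
Schnell \cite{KeS}.

The criterion \eqref{top} is not sufficient in any characteristic $p>0$, even for
$X=\A^2$. In the counterexamples, the bound of Theorem \ref{thmA}\ref{A2} is attained
(Example \ref{ex:p}). For a fixed pair in characteristic zero, however, only finitely
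many primes have to be excluded.

\begin{thm}\label{thmD}
Assume $p=0$ and \eqref{top}. Then $(X,D,\fa)$ has a model over a finitely generated
subring $\Lambda\subset k$ with the following property. For every homomorphism from
$\Lambda$ to a perfect field $k'$ of positive characteristic, $\fa_{k'}^\lambda$ is a
conductor bound for $(X_{k'},D_{k'})$.
\end{thm}

Two questions are left open. We do not determine the best bound for a general divisor in
small characteristic. Also, Theorem \ref{thmB} describes the bounds that hold uniformly
in $h$, and not the largest conductor along each individual trait.

\begin{para}
We outline the proofs. The reciprocity pairing of \cite{RS1} shows that a modulus can be
lowered if this does not change the top cohomology of the relative Milnor $K$-sheaf. In
section \ref{sec:crit} we make this principle available on singular projective varieties.
Theorem \ref{thmA} is proved in section \ref{sec:snc}. A weighted blow-up makes the trait
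transversal to the boundary, and the cohomology of weighted projective space then allows
us to lower the modulus along the exceptional divisor.

For Theorem \ref{thmB}, the exponential and Serre duality reduce the problem to polar
parts of differential forms (section \ref{sec:zero}). These polar parts need not come from
actual forms. We bound them in section \ref{sec:polar}, by adapting an argument of van
Straten and Steenbrink \cite{vSS} for isolated singularities; see also \cite{Fle}.
\end{para}

\begin{nota}
A variety is a reduced, separated, equidimensional scheme of finite type over a field,
which is $k$ unless stated otherwise. A function field is a finitely generated extension
of $k$. The Jacobian ideal of a $d$-dimensional variety $Y$ over a field $K$ is
$J_Y=\Fitt_d(\Omega^1_{Y/K})$. Cohomology is taken in the Nisnevich topology. We often keep
the name of a divisor or an ideal after flat pullback, and the name of a divisor after
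taking its closure.
\end{nota}

\section{Preliminaries}

From now on $F$ denotes a reciprocity sheaf over $k$.

\begin{para}\label{facts}
We use the following known facts.
\begin{enumerate}[label=(\arabic*)]
\item\label{f1} For a smooth variety $U$, the group $F(U)$ is the subgroup of $F(k(U))$ of
elements with conductor $0$ at all points of codimension one
\cite[Theorems 0.2 and 3.1]{Sai20}. Let $X$ be dense open in a normal variety $\ol X$. Since
conductors are finite, each $a\in F_\gen(X,D)$ lies in $F_\gen(\ol X,D+H)$ for some divisor
$H\ge0$ supported in $\ol X\setminus X$.

\item\label{f2} For $a\in F(U)$ and a function field $K$, the transfers give a map
$\langle a,-\rangle\colon Z_0(U_K)\to F(K)$. Let $Y$ be proper and let $Z$ be an effective
Cartier divisor with $Y\setminus|Z|=U$. Suppose that $\langle a,\nu_*\div g\rangle=0$
whenever $\nu\colon C\to Y_K$ is the normalization of a closed integral curve meeting $U_K$
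and $g\in K(C)^\times$ is congruent to $1$ modulo $\nu^*Z$. If this holds for all $K$, then
$a\in\tF(Y,Z)$; see \cite[1.2(b) and the proof of Theorem 6.8]{RS1}. By functoriality of
$\tF$ we then have $c(h^*a)\le v_h(Z)$ for all traits. It is enough to consider infinite
$K$, because $F(K)\to F(K(t))$ is injective.

\item\label{f3} Let $q,n\ge1$. The elements of $\Omega^q_{L/k}$ of conductor at most $n$ form
the subgroup $\fm_L^{1-n}\Omega^q_{\sO_L/k}(\log)$ if $n$ is invertible in $k$, and the
subgroup $\fm_L^{-n}\Omega^q_{\sO_L/k}$ otherwise. See \cite[Theorem 6.4]{RS0} and
\cite[Introduction, (4)]{RS3}.
\end{enumerate}
\end{para}

\begin{para}\label{theta}
Let $Y$ be a projective variety of dimension $d$ over a field $K$. Let $I\subset\sO_Y$ be an
ideal such that $U=Y\setminus V(I)$ is smooth and dense. Denote by $V_I$ the image of
$(1+I)^\times\otimes K^M_{d-1,Y}$ in the Milnor $K$-sheaf $K^M_{d,Y}$. For a closed point
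$y\in U$ the Gersten resolution gives $H^d_y(Y,V_I)=\Z$. Summing over $y$ yields
\[\theta\colon Z_0(U)\to H^d(Y,V_I).\]
If $Y$ is normal and $Z$ is an effective Weil divisor, we say that $I$ is \emph{adapted} to
$Z$ if $U=Y_\sm\setminus|Z|$ and $I=\sO_Y(-Z)$ in codimension one. The following is our main
input from \cite{RS1}.
\end{para}

\begin{thm}[{\cite[Lemmas 6.2, 6.6, Proposition 6.7]{RS1}}]\label{pairing}
Let $Y$ be a normal projective variety over $k$, let $I$ be adapted to $Z$, and let
$a\in F_\gen(Y,Z)$. For every function field $K$ and every $n\ge0$, the map
$\langle a,-\rangle\colon Z_0(U\times\P^n_K)\to F(K)$ vanishes on the kernel of the map
$\theta$ attached to $(Y\times\P^n_K,I)$.
\end{thm}

\begin{para}\label{fil}
Let $L$ be a henselian discrete valuation field whose valuation ring $(\sO,\fm)$ contains $k$.
For $m\ge1$ let $\fil^m\subset\fil^m_{\log}\subset K^M_d(L)$ be the subgroups generated by the
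symbols $\{1+g,y_2,\dots,y_d\}$ with $g\in\fm^m$, where the $y_i$ run through $\sO^\times$ and
$L^\times$, respectively. Let $\fil^0$ be generated by the symbols of units. We write
$\Omega^q_\sO(\log)$ for the absolute logarithmic differentials.

The next lemma is of a classical kind, cf.\ \cite[\S4]{BK} and \cite{Kur}. We include a proof
of the version needed here.
\end{para}

\begin{lem}\label{milnor}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{m1} If $m$ is invertible in $k$, then $\fil^m=\fil^m_{\log}$. For every $m\ge0$ we
have $\fil^{m+1}_{\log}\subset\fil^m$.
\item\label{m2} Let $1\le m\le m'$. Either let $m'\le m+1$ and $P(x)=1+x$, or let
$P(x)=\sum_{n<N}x^n/n!$, where $N\ge m'$ and $(N-1)!$ is invertible in $k$. Then there is a
surjective homomorphism
\begin{align*}
(\fm^m/\fm^{m'})\otimes_\sO\Omega^{d-1}_\sO(\log)&\longrightarrow
\fil^m_{\log}/\fil^{m'}_{\log},\\
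g\dlog y_2\cdots\dlog y_d&\longmapsto\{P(g),y_2,\dots,y_d\}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
For $0\ne z\in\fm$ and $n$ invertible in $k$ we have
\begin{equation}\label{root}
\{(1-z)^{1/n},z\}=0,
\end{equation}
where roots are taken among principal units. Indeed, this symbol is the norm of
$\{(1-w)^{1/n},w^n\}=\{1-w,w\}=0$ from the \'etale algebra $L[w]/(w^n-z)$.

\ref{m1}. Let $t$ be a uniformizer. The group $1+\fm^m$ is generated by the elements $1-ut^m$
with $u\in\sO^\times$. For $w=(1-ut^m)^{1/m}$, equation \eqref{root} gives
\[\{1-ut^m,t\}=\{w,t^m\}=-\{w,u\}.\]
This proves the first assertion. The second follows, since one of $m$, $m+1$ is invertible
in $k$.

\ref{m2}. In both cases $P$ induces an isomorphism $\fm^m/\fm^{m'}\cong(1+\fm^m)/(1+\fm^{m'})$.
So the formula defines a surjection from $\fm^m/\fm^{m'}\otimes_\Z(L^\times)^{\otimes (d-1)}$.
The module $\Omega^1_\sO(\log)$ is the quotient of $\sO\otimes_\Z L^\times$ by the relations
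which make $u\mapsto u\otimes u$ additive on $\sO$, where $0\otimes0:=0$. Thus we must show that
\[\{P(gu),u\}=\{P(gu),gu\}-\{P(gu),g\}\]
is additive in $u$ modulo $\fil^{m'}_{\log}$, for $0\ne g\in\fm^m$. It suffices to see that
$\{P(x),x\}\equiv0$ for $0\neq x\in\fm^m$. In the first case this holds since
$P(x)\equiv(1-x)^{-1}$. In the second case $P(x)\equiv\prod_{n<m'}(1-x^n)^{-\mu(n)/n}$, with
$\mu$ the M\"obius function, and
\[\{(1-x^n)^{1/n},x\}=\{(1-x^n)^{1/n^2},x^n\}=0\]
by \eqref{root}. Finally, the resulting map is alternating, because symbols are antisymmetric,
$\{y,y\}=\{-1,y\}$, and $\dlog(-1)=0$.
\end{proof}

\begin{para}\label{sheafK}
Let $Y$ be a normal projective variety of dimension $d$ over an infinite function field, and let
$Z$ be an effective Weil divisor. For $T\to Y$ \'etale, let
$\sK_Z(T)\subset\bigoplus_{\eta\in T^{(0)}}K^M_d(\kappa(\eta))$ be the subgroup defined by the
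following conditions. For each $\xi\in T^{(1)}$, the image in
$K^M_d(\operatorname{Frac}\sO^h_{T,\xi})$ lies in $\fil^m$, where $m$ is the multiplicity of $Z$
at $\xi$. This defines a Nisnevich sheaf $\sK_Z$ with stalk $\fil^m$ at $\xi$.

We repeatedly use Grothendieck-Nisnevich vanishing: a sheaf whose stalks vanish over all points
of dimension $>n$ has no cohomology in degrees $>n$. For instance, if $I$ is adapted to $Z$, then
$V_I\to\sK_Z$ is bijective in codimension zero and surjective in codimension one. Hence
\begin{equation}\label{VK}
H^d(Y,V_I)\cong H^d(Y,\sK_Z).
\end{equation}
\end{para}

\section{A criterion for lowering the modulus}\label{sec:crit}

In this section we pass from the pairing back to conductors. For SNC pairs this is done in
\cite{RS1} with the cycle map of \cite{RScyc}. We need a substitute on singular varieties. The
following lemma is an effective form of a continuity statement which goes back to Kato and Saito
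\cite[\S2]{KS}.

\begin{lem}\label{cycle}
Let $Y$, $I$, $U$ be as in \ref{theta}, with $d\ge2$. Let $C\subset Y$ be a regular closed
integral curve meeting $U$. Let $g\in K(C)^\times$ satisfy $g\in1+IJ_Y\sO_{C,y}$ for all
$y\in C\setminus U$. Then $\theta(\div g)=0$.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $C$. Localization gives a complex
\[K(C)^\times=H^{d-1}_\eta(Y,V_I)\xrightarrow{(\partial_y)}
\bigoplus_{y\in C\text{ closed}}H^d_y(Y,V_I)\to H^d(Y,V_I).\]
For $y\in U$ the map $\partial_y$ is the valuation, up to a universal sign. So we must show that
$\partial_yg=0$ for $y\in C\setminus U$. Put $R=\sO_{Y,y}$, and let $\fp\subset R$ be the ideal of
$C$. Then $\fp/\fp^2$ has rank $d-1$ over the discrete valuation ring $R/\fp$.

We first show that
\begin{equation}\label{fitt}
J_Y\cdot R/\fp\subset\Fitt_{d-1}(\fp/\fp^2).
\end{equation}
Embed a neighborhood of $y$ in $\A^n_K$, and let $\mathfrak Y\subset\mathfrak P$ be the ideals of
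$Y$ and $C$ at $y$. Since $C$ is regular, $\mathfrak P/\mathfrak P^2$ is free of rank $n-1$. The
right side of \eqref{fitt} is generated by the $(n-d)$-minors of
$\mathfrak Y\to\mathfrak P/\mathfrak P^2$. The left side is generated by the $(n-d)$-minors of the
composition of this map with $\mathfrak P/\mathfrak P^2\to\Omega^1_{\A^n_K/K}\otimes R/\fp$. This
proves \eqref{fitt}.

Choose $z_2,\dots,z_d\in\fp$ lifting a basis of $\fp/\fp^2$ modulo torsion. Changing them one after
the other by elements of $\fp^2$, we can achieve
\[\dim R/(z_2,\dots,z_i)\le d-i+1,\qquad\dim R/(I,z_2,\dots,z_i)\le d-i .\]
This is possible by prime avoidance. The primes to be avoided either have dimension $\ge2$, or have
dimension $\ge 1$ and contain $I$, so none of them contains $\fp$. Thus
$C'=V(z_2,\dots,z_d)\subset\Spec R$ is a curve whose generic points lie in $U$.

Let $M=\fp/(z_2,\dots,z_d)$. Then $M/\fp M$ is isomorphic to the torsion of $\fp/\fp^2$. Hence
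$M_\fp=0$ and $\Fitt_0(M)\cdot R/\fp=\Fitt_{d-1}(\fp/\fp^2)$. As $\Fitt_0(M)\subset\Ann(M)$, we can
use \eqref{fitt} to lift $g$ to an element $\tilde g\in1+I\cdot\Ann(M)$.

Let $[z_i]\in H^1_{V(z_i)}(\Spec R,\sO^\times)$ be the boundary of $z_i$. Multiplication by
$\tilde g$ maps $K^M_{d-1}$ to $V_I$, so we get a class
\[\tilde g\cdot[z_2]\cup\dots\cup[z_d]\in H^{d-1}_{C'}(\Spec R,V_I).\]
At a generic point $\eta'$ of $C'$, its image in $H^{d-1}_{\eta'}(K^M_d)=\kappa(\eta')^\times$ is
$\tilde g(\eta')^l$, where $l\in H^{d-1}_{\eta'}(K^M_{d-1})=\Z$ is the image of the cup product. If
$\eta'=\eta$, the $z_i$ are regular parameters, so $l=\pm1$. If $\eta'\ne\eta$, then
$M_{\eta'}\ne0$, so $\tilde g(\eta')=1$. The exact sequence
\[H^{d-1}_{C'}(\Spec R,V_I)\to\bigoplus_{\eta'}\kappa(\eta')^\times\to H^d_y(Y,V_I)\]
now gives $\partial_yg=0$.
\end{proof}

\begin{defn}
Let $Y$ be a normal projective variety of dimension $d\ge1$, and let $Z\le Z'$ be effective Weil
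divisors with the same support. We write $Z\approx Z'$ if the surjection
\[H^{d+n}(Y\times\P^n_K,\sK_{Z'})\to H^{d+n}(Y\times\P^n_K,\sK_Z)\]
is bijective for all infinite function fields $K$ and all $n\ge1$.
\end{defn}

\begin{prop}\label{crit}
Assume $Z\approx Z'$ and let $I$ be adapted to $Z$. Then
\[c(h^*a)\le v_h(I)+v_h(J_Y)\]
for all $a\in F_\gen(Y,Z')$ and all traits $h$.
\end{prop}

\begin{proof}
Put $U=Y_\sm\setminus|Z|$. We apply \ref{facts}\ref{f2} to the blow-up of $IJ_Y$ with its
exceptional divisor. So let $K$ be infinite, let $\nu\colon C\to Y_K$ be a regular projective
integral curve meeting $U_K$, and let $g\equiv1$ modulo $IJ_Y\sO_C$. A closed immersion
$C\subset\P^n_K$ realizes $C$ as a closed curve in $Y\times\P^n_K$. By Lemma \ref{cycle} and
\eqref{VK}, the class of $\div g$ vanishes in the top cohomology of $\sK_Z$. It then vanishes in
that of $\sK_{Z'}$. Theorem \ref{pairing}, for the ideal $I\cdot\sO_Y(Z-Z')$ adapted to $Z'$, gives
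$\langle a,\nu_*\div g\rangle=0$.
\end{proof}

Taking $Z=Z'$ gives a crude estimate, which will serve as a starting point.

\begin{cor}\label{crude}
Let $X$ be normal and $a\in F_\gen(X,D)$. Then $c(h^*a)\le v_h(\sO_X(-D)J_X^2)$ for all traits $h$.
If $X$ is smooth, the right side is $v_h(D)$.
\end{cor}

\begin{proof}
We may assume that $X$ is affine. Choose a normal projective compactification $Y$, and $H$ as in
\ref{facts}\ref{f1}. Apply Proposition \ref{crit} with $Z=Z'=D+H$ and $I=\sO_Y(-Z)J_Y$.
\end{proof}

\section{Weighted blow-ups and the normal crossing bound}\label{sec:snc}

In this section the characteristic of $k$ is arbitrary.

\begin{para}\label{setup}
Let $W$ be a smooth affine variety and $r\ge1$. Let $(x_0,\dots,x_r)\colon W\to\A^{r+1}$ be a flat
morphism which is smooth at the generic points of its zero fiber $S\neq\emptyset$. Put
$B_0=\div(x_0)$ and $B=\div(x_1\cdots x_r)$. Let $R$ be an effective divisor on $W$. We assume that
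$B$ is reduced, and that the multiplicities of $R+B$ along the components of $B$ are invertible
in $k$.

Fix positive integers $e_0=1,e_1,\dots,e_r$. Let $T\to\A^{r+1}$ be the toric blow-up of the origin
with these weights. Its homogeneous coordinate ring is $k[s,y_0,\dots,y_r]$, where
\begin{equation}\label{cox}
\deg s=-1,\qquad\deg y_i=e_i,\qquad x_i=s^{e_i}y_i .
\end{equation}
Its exceptional divisor $\{s=0\}$ is the weighted projective space $\P(e)$. Let
\[\pi\colon Y=W\times_{\A^{r+1}}T\to W,\qquad G=S\times\P(e)\subset Y.\]
The morphism $Y\to T$ is flat with Cohen-Macaulay fibers, and it is smooth at the generic points of
$G$. Moreover $Y\setminus G=W\setminus S$ is smooth. Hence $Y$ is a normal variety and $G$ is a
reduced Weil divisor. Let $\tilde B$ and $\tilde B_0$ be the strict transforms of $B$ and $B_0$.

Choose a normal projective compactification $\ol Y$ of $Y$ and a divisor $H\ge0$ supported in
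$\ol Y\setminus Y$. Set
\[Z_j=\pi^*R+\tilde B+jG+H,\qquad j\ge0 .\]
\end{para}

\begin{prop}\label{weighted}
We have $Z_1\approx Z_j$ for all $j\ge1$. If $S\subset|R|$ and $e_1,\dots,e_r$ are all zero in $k$,
then also $Z_0\approx Z_j$.
\end{prop}

\begin{proof}
We take the product of all data with $\P^n_K$ and keep the notation. Let $d$ be the new dimension of
$\ol Y$, and let $\ol G$ be the closure of $G$.

For $j\ge1$ define $\sK^{\log}_j$ like $\sK_{Z_j}$, but with $\fil_{\log}$ in place of $\fil$ at the
generic points of $G$. By Lemma \ref{milnor}\ref{m1} we have
\[\sK_{Z_0}\supset\sK^{\log}_1\supset\sK_{Z_1}\supset\sK^{\log}_2\supset\sK_{Z_2}\supset\cdots,\]
and all these inclusions induce surjections on $H^d$. Put
\[\sQ_j=\sK^{\log}_j/\sK^{\log}_{j+1}\quad(j\ge1),\qquad\sQ_0=\sK_{Z_0}/\sK^{\log}_1 .\]
It suffices to prove $H^{d-1}(\ol Y,\sQ_j)=0$. Here and below, $j=0$ is allowed only under the
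additional hypothesis. In all cases $Z_j$ has positive multiplicity along the components of $G$.

Let $\Gamma$ be the group of rational functions generated by the units of the semilocal ring of $W$
at the generic points of $S$, by $x_1,\dots,x_r$, and, if $j\ge1$, by $x_0$. Let $\xi$ be a generic
point of $G$. Its local ring $\sO_\xi$ is a localization of $\sO_W[u_1,\dots,u_r]$, where
$u_i=x_i/x_0^{e_i}$, and $x_0$ is a uniformizer. So for $j\ge1$ the forms $\dlog\Gamma$ generate
$\Omega^1_{\sO_\xi}(\log)$. For $j=0$ they generate $\Omega^1_{\sO_\xi}$, since then
$\dlog x_i=\dlog u_i$.

For $\gamma=(\gamma_2,\dots,\gamma_d)\in\Gamma^{d-1}$, let $H_\gamma$ be the reduced divisor on
$\ol Y$ formed by the zeros and poles of the $\gamma_i$ that are not components of $\tilde B+G$. If
$j\ge1$ we also include $\tilde B_0$. We claim that there is a morphism of sheaves on $\ol G$
\[\sL_\gamma:=\sO(-Z_j-H_\gamma)/\sO(-Z_{j+1}-H_\gamma)\to\sQ_j,\qquad
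g\mapsto\{1+g,\gamma_2,\dots,\gamma_d\}.\]
Near $\ol G$ the function $1+g$ is a unit. We check the condition on the symbol at a prime divisor
along which $Z_j$ has multiplicity $m$.
\begin{itemize}
\item On $\tilde B$ the symbol lies in $\fil^m_{\log}$. This equals $\fil^m$, as $m$ is invertible.
\item On $H_\gamma$ it lies in $\fil^{m+1}_{\log}\subset\fil^m$.
\item On $G$ it lies in $\fil^m_{\log}$. If $j=0$ it even lies in $\fil^m$, since the map of Lemma
\ref{milnor}\ref{m2} sends $\fm^m\Omega^{d-1}_\sO$ onto $\fil^m/\fil^{m+1}_{\log}$.
\item Elsewhere the $\gamma_i$ are units, so it lies in $\fil^m$.
\end{itemize}
The class in $\sQ_j$ is determined at the generic points of $G$. So the map is additive and well
defined on $\sL_\gamma$, which proves the claim. By Lemma \ref{milnor}\ref{m2} and the description
of $\dlog\Gamma$, the map $\bigoplus_\gamma\sL_\gamma\to\sQ_j$ is surjective over the generic points
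of $G$. It is therefore surjective on $H^{d-1}$.

It remains to show $H^{d-1}(\ol G,\sL_\gamma)=0$, or dually
$\operatorname{Hom}(\sL_\gamma,\omega_{\ol G})=0$. The dualizing sheaf $\omega_{\ol G}$ is torsion
free, so we may restrict to the generic fibers of $G\to S$. Such a fiber is a copy of $\P(e)$ over a
field, and $\omega_{\ol G}$ restricts to its dualizing sheaf. Near this fiber $\pi^*R$ is principal,
and $H+H_\gamma$ equals $\tilde B_0$ if $j\ge1$ and is zero if $j=0$. By \eqref{cox}, $\sL_\gamma$
restricts to $\sO_{\P(e)}(l)$, where
\[l=\begin{cases}j-(e_0+e_1+\dots+e_r),&j\ge1,\\-(e_1+\dots+e_r),&j=0.\end{cases}\]
The group $H^r(\P(e),\sO(l))$ is spanned by the monomials of degree $l$ in $y_0,\dots,y_r$ with all
exponents negative. There are none, since $l>-(e_0+\dots+e_r)$. Hence
$\operatorname{Hom}(\sO(l),\omega_{\P(e)})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
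By Corollary \ref{crude} we may assume $v_h(B)>0$. Put $R=D-B$. Let $o\in X$ be the image of the
closed point under $h$. We freely replace $X$ by a connected affine neighborhood of $o$.

In case \ref{A1}, write $B=\div(x_1\cdots x_r)$, where $x_1,\dots,x_r,w_1,\dots,w_b$ are regular
parameters at $o$. We may assume that they define a smooth morphism $X\to\A^{r+b}$. Let
\[W=\{w_i=x_0w_i',\ 1\le i\le b\}\subset X\times\Spec k[x_0,w_1',\dots,w_b'].\]
Then $(x_0,\dots,x_r)\colon W\to\A^{r+1}$ is smooth. If $v_h(R)>0$, we may assume that the equation
of $R$ lies in the ideal $(x_1,\dots,x_r,w_1,\dots,w_b)$. Its pullback to $W$ then vanishes on $S$.

In case \ref{A2}, let $r=1$, write $B=\div(x_1)$, and let $W=X\times\Spec k[x_0]$.

In both cases $W\setminus B_0=X\times\G_m$, and the pullbacks of $R$ and $B$ satisfy the assumptions
of \ref{setup}. By Corollary \ref{crude} the pullback of $a$ lies in $F_\gen(W,R+B)$. Choose the
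weights $e_i=v_h(x_i)$ for $1\le i\le r$. For suitable $H$ and large $j$, the pullback of $a$ lies in
$F_\gen(\ol Y,Z_j)$.

Sending $x_0$ to a uniformizer of $L$, we lift $h$ to the open subset
\[Y^\circ=\{x_i=x_0^{e_i}u_i,\ 1\le i\le r\}\subset W\times\G_m^r\]
of $Y$. On $Y^\circ$ we have $Z_j=\pi^*R+j\div(x_0)$. Let $\varepsilon$ be as in the theorem in case
\ref{A1}, and let $\varepsilon=1$ in case \ref{A2}. Proposition \ref{weighted} gives
$Z_\varepsilon\approx Z_j$. The singular locus of $Y$ lies in $G\subset|Z_\varepsilon|$, so there is
an ideal adapted to $Z_\varepsilon$ which equals $\sO(-Z_\varepsilon)$ on $Y$. Proposition \ref{crit}
now yields
\[c(h^*a)\le v_h(R)+\varepsilon+v_h(J_{Y^\circ}).\]
In case \ref{A1}, $Y^\circ$ is smooth and the last term vanishes. In case \ref{A2}, $J_{Y^\circ}$ is
generated by the partial derivatives of $x_1-x_0^{e_1}u_1$ on $X\times\A^1\times\G_m$. Hence it
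contains $\fj_B$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $n_i\ge1$ and $e_i\ge0$ be given, for $1\le i\le s$. Take $X=\Spec k[x_1,\dots,x_s,z]$ and
$D=\sum n_i\div(x_i)$. Let $\sO_L$ be the henselization of $k(z)[t]$ at $(t)$, and define $h$ by
$x_i=t^{e_i}$. Let $\rho$ be the monomial with divisor $D-B$, and put $m=v_h(D-B)$.

By \ref{facts}\ref{f3}, the group $\Omega^1_\gen(X,D)$ contains $\rho^{-1}dz$, and it contains
$\rho^{-1}\dlog x_i$ if $n_i$ is invertible in $k$. The pullbacks of these forms are $t^{-m}dz$ and
$e_it^{-m-1}dt$. The first has conductor at least $m$. The second has conductor at least $m+1$ if
$e_i$ is invertible. Finally, $x_i$ lies in $(\G_m)_\gen(X,D)$, and its pullback has conductor $1$ if
$e_i>0$. So in every case one of these sections gives equality in Theorem \ref{thmA}\ref{A1}.
\end{ex}

\section{Polar parts of differential forms}\label{sec:polar}

Throughout this section $p=0$. We keep the notation of \ref{intro:bound} and put
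$R=\lfloor\lambda A\rfloor$.

\begin{para}\label{tools}
We need two standard theorems. Let $f\colon Y\to X$ be a projective birational morphism of varieties
of dimension $b$ over a field of characteristic zero. Assume that $Y$ is smooth, and let $E$ be an SNC
divisor on $Y$.
\begin{enumerate}[label=(\arabic*)]
\item\label{t1} Let $N$ be an $f$-ample $\Q$-divisor whose fractional part is supported on $E$. Then
$R^jf_*\bigl(\Omega^i_Y(\log E)(\lceil N\rceil-E)\bigr)=0$ for $i+j>b$
\cite[Corollary 2.1.2]{AMPW}.
\item\label{t2} Let $x\in X$ be a closed point and $\sM$ a vector bundle on $Y$. Then
$H^j_{f^{-1}(x)}(Y,\sM)$ is the Matlis dual of $R^{b-j}f_*(\sM^\vee\otimes\omega_Y)_x$
\cite[p.~188]{Lip}.
\end{enumerate}
We also need the following well-known case of the injectivity theorem, cf.\ \cite{Amb}.
\end{para}

\begin{lem}\label{inj}
If $R'\ge0$ is supported on $E$, then $R^1f_*\omega_Y(E)\to R^1f_*\omega_Y(E+R')$ is injective.
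\end{lem}

\begin{proof}
The question is local on $X$. After compactifying, we may assume that $X$ and $Y$ are projective. Let
$H$ be a general member of a sufficiently ample linear system on $X$, so that $E'=E+f^*H$ is an SNC
divisor. By the degeneration of the logarithmic Hodge spectral sequence \cite[3.2.13]{Del}, the group
$H^1(Y,\omega_Y(E'))$ injects into $H^{\dim Y+1}_{\rm dR}(Y\setminus E')$. This map factors through
$H^1(Y,\omega_Y(E'+R'))$. By Serre's theorems, the kernel in the statement, twisted by $H$, is globally
generated and has no nonzero global section.
\end{proof}

\begin{prop}\label{polar}
Assume \eqref{top}. Let $k_1\subset k$ be a subfield over which $k$ is finitely generated, and put
$\Omega^q=\Omega^q_{Y/k_1}(\log E)$. Let $R'\ge0$ be a divisor supported on $E$ with $f_*(E+R')=D$.
Then the natural map
\[f_*\bigl(\Omega^q(R')/\Omega^q\bigr)\to f_*\bigl(\Omega^q(*E)/\Omega^q(R)\bigr),
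\qquad\mu\mapsto\ol\mu,\]
is zero for all $q$.
\end{prop}

\begin{proof}
\emph{Step 1: top degree.} If $q$ is the rank of $\Omega^1$, then $\Omega^q\cong\omega_Y(E)$. By Lemma
\ref{inj}, locally on $X$ the section $\mu$ lifts to $f_*\omega_Y(E+R')$. This sheaf is contained in
$\omega_X(D)$, hence in $f_*\omega_Y(E+R)$. Thus $\ol\mu=0$.

\emph{Step 2: localization.} Let $q$ be arbitrary. After shrinking $X$, suppose that $\mu$ is a global
section with $\ol\mu\ne0$. The support of $\ol\mu$ is a union of components of $E$. Let $x$ be a generic
point of its image in $X$.

We may replace $Y$ by a higher log resolution $g\colon Y'\to Y$, and $(\mu,R')$ by $(g^*\mu,g^*R')$.
Indeed, logarithmic forms pull back to logarithmic forms, and $g^*R\le\lfloor\lambda g^*A\rfloor$. So
\eqref{top} is preserved, and the image in $X$ of the support of $\ol\mu$ does not change. We may thus
assume that the preimage of $\ol{\{x\}}$ is a divisor.

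Now replace $X$ by $\Spec\sO_{X,x}$, and let $b$ be its dimension. Then $\ol\mu$ is supported on
$G=f^{-1}(x)_{\rm red}$, which is a sum of components of $E$. Let $z_1,\dots,z_s\in\sO_{X,x}$ lift a
transcendence basis of $\kappa(x)/k_1$. Put
\[k_2=k_1(z_1,\dots,z_s)\subset\sO_{X,x},\qquad
\Omega^i_{\rm rel}=\Omega^i_{Y/k_2}(\log E).\]
Then $\sO_{X,x}$ is the local ring at a closed point of a $b$-dimensional variety over $k_2$. So
\ref{tools} applies to $\Omega^i_{\rm rel}$.

\emph{Step 3: the polar complex.} Consider the complex
\[\sP^\bullet=\Omega^\bullet_{\rm rel}(R)(*G)/\Omega^\bullet_{\rm rel}(R).\]
We claim that
\begin{equation}\label{vss}
\begin{gathered}
H^0(Y,\sP^i)=0\quad\text{for } i\le b-2,\\
d\colon H^0(Y,\sP^{b-1})\to H^0(Y,\sP^b)\quad\text{is injective.}
\end{gathered}
\end{equation}
Since $f$ is the blow-up of an ideal which is trivial on $U$, there is a divisor $A'\ge0$ supported on
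$E$ such that $-A'$ is $f$-ample. The divisor $-A$ is $f$-nef. So for small rational $\delta>0$ the
divisor $N=-\lambda A-\delta A'$ is $f$-ample and has $\lceil N\rceil=-R$. We have
$(\Omega^i_{\rm rel})^\vee\otimes\omega_Y\cong\Omega^{b-i}_{\rm rel}(-E)$. Therefore \ref{tools} gives
\begin{equation}\label{van}
H^j(Y,\sP^i)=H^{j+1}_G(Y,\Omega^i_{\rm rel}(R))=0\qquad\text{for } i+j\le b-2 .
\end{equation}

Moreover, $\sP^\bullet$ is acyclic. It has an exhaustive increasing filtration with graded pieces
$\Omega^\bullet_{\rm rel}(Z)\otimes\sO_{G'}$. Here $Z$ is supported on $E$, and $G'$ is a component of $G$
along which $Z$ has multiplicity $m\ge1$. Take local coordinates adapted to $E$, with $G'=\div(t)$. The
Lie derivative along $t\partial_t$ acts on the graded piece by $-m$, and it is homotopic to zero by
Cartan's formula.

Thus the spectral sequence with $E_1^{i,j}=H^j(Y,\sP^i)$ converges to zero. By \eqref{van}, the kernel of
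$d$ on $E_1^{b-1,0}$ is not hit by any differential, so it vanishes. This proves \eqref{vss}.

\emph{Step 4: reduction to top degree.} Replace $\mu$ by $dz_{i_1}\wedge\dots\wedge dz_{i_l}\wedge\mu$,
with $l$ maximal such that $\ol\mu$ stays nonzero. Then $dz_i\wedge\ol\mu=0$ for all $i$. The $dz_i$ form
a basis of the subbundle $\ker(\Omega^1\to\Omega^1_{\rm rel})$. Hence wedge product with
$dz=dz_1\wedge\dots\wedge dz_s$ identifies $\sP^{q-s}$ with the common kernel of the maps $dz_i\wedge-$ on
$\Omega^q(R)(*G)/\Omega^q(R)$. So
\[\ol\mu=dz\wedge\nu,\qquad0\ne\nu\in H^0(Y,\sP^{q-s}).\]
By \eqref{vss}, either $q-s=b$, or $q-s=b-1$ and $d\nu\ne0$. In the first case $\mu$ has top degree. In the
second case $d\mu$ is a section of $\Omega^{q+1}(R')/\Omega^{q+1}$ of top degree, and
$\ol{d\mu}=\pm dz\wedge d\nu\ne0$. Both contradict Step 1.
\end{proof}

\section{Sharp purity for arbitrary divisors}\label{sec:zero}

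We now transfer the bounds for polar parts to all reciprocity sheaves. The first proposition allows
positive characteristic.

\begin{prop}\label{transfer}
Let $k_0\subset k$ be a finitely generated subfield if $p=0$, and let $k_0=k$ if $p>0$. Let $\ol Y$ be a
smooth projective variety over $k_0$ and $Y\subset\ol Y$ a dense open subset. Let $E$ be an SNC divisor on
$\ol Y$ whose components all meet $Y$, and let $0\le R''\le R'$ be supported on $E$. If $p>0$, assume that
the multiplicities of $E+R'$ are less than $p$. Put $\Omega^q=\Omega^q_{\ol Y/\Z}(\log E)$, and suppose that
\begin{equation}\label{hyp}
H^0\bigl(Y,\Omega^q(R')/\Omega^q\bigr)\to H^0\bigl(Y,\Omega^q(R')/\Omega^q(R'')\bigr)
\end{equation}
is zero for all $q$. Then $F_\gen(Y_k,E+R')=F_\gen(Y_k,E+R'')$.
\end{prop}

\begin{proof}
Let $a\in F_\gen(Y_k,E+R')$. Choose a divisor $H\ge0$ on $\ol Y$, supported in $\ol Y\setminus Y$, such that
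$a\in F_\gen(\ol Y_k,Z+R')$ with $Z=E+H$. By Proposition \ref{crit} it suffices to show
$Z+R''\approx Z+R'$ on $\ol Y_k$.

For a vector bundle $\sM$ on $\ol Y$ consider the map
\[\alpha_\sM\colon H^{\dim\ol Y-1}\bigl(\sM(-R'')/\sM(-R')\bigr)\to
H^{\dim\ol Y-1}\bigl(\sM/\sM(-R')\bigr).\]
It vanishes for $\sM=\Omega^i(-Z)$. Indeed, $\sM^\vee\otimes\omega_{\ol Y}\cong\Omega^q(H)$, where $q+i$ is
the rank of $\Omega^1$. By Serre duality $\alpha_\sM$ is dual to
\[H^0\bigl(\ol Y,\Omega^q(H+R')/\Omega^q(H)\bigr)\to H^0\bigl(\ol Y,\Omega^q(H+R')/\Omega^q(H+R'')\bigr).\]
Sections of the target are determined at the generic points of $E$, which lie in $Y$. So this map is zero,
because \eqref{hyp} is.

Let $Y'=\ol Y\times_{k_0}\P^n_K$ and $d=\dim Y'$, and put $\sM=\Omega^{d-1}_{Y'/\Z}(\log E)(-Z)$. Since
$K/k_0$ is separable, the map $K\otimes\Omega^1_{k_0/\Z}\to\Omega^1_{K/\Z}$ is injective. After choosing a
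splitting, $\sM$ is a direct sum of sheaves $\Omega^i(-Z)\boxtimes\Omega^j_{\P^n_K/K}$. By the K\"unneth
formula, the analogous map $\alpha_\sM$ on $H^{d-1}(Y',-)$ is zero.

Let $P$ be as in the second case of Lemma \ref{milnor}\ref{m2}, with $N$ the largest multiplicity of
$E+R'$. Locally $\sM$ is additively generated by the forms $g\dlog y_2\cdots\dlog y_d$, where
$g\in\sO(-Z)$ and the $y_i$ are units away from $E$. Near $E$ the symbol $\{P(g),y_2,\dots,y_d\}$ is a
section of $\sK_Z$. Its class modulo $\sK_{Z+R'}$ is determined at the generic points of $E$, where all
multiplicities involved are invertible in $k$. So Lemma \ref{milnor} gives a commutative square of sheaves
supported on $E$:
\[\begin{array}{ccc}
\sM(-R'')/\sM(-R')&\longrightarrow&\sM/\sM(-R')\\
\downarrow&&\downarrow\\
\sK_{Z+R''}/\sK_{Z+R'}&\longrightarrow&\sK_Z/\sK_{Z+R'}.
\end{array}\]
The left arrow is surjective over the generic points of $E$, hence surjective on $H^{d-1}$. Since
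$\alpha_\sM=0$, the bottom arrow is zero on $H^{d-1}$. The boundary map
\[H^{d-1}(Y',\sK_{Z+R''}/\sK_{Z+R'})\to H^d(Y',\sK_{Z+R'})\]
factors through the bottom arrow, so it vanishes. This means that $Z+R''\approx Z+R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\fa^\lambda$ be a conductor bound, and take $F=\Omega^{\dim X}_{/k}$. By \ref{facts}\ref{f3}, the
conductor of a top form along a prime divisor of $X$ or $Y$ is its pole order. Hence
$F_\gen(X',D)=\Gamma(X',\omega_X(D))$. The traits at the generic points of $E$ give \eqref{top}.

Conversely, assume \eqref{top}. We may assume that $X'=X$ is affine. Let $a\in F_\gen(X,D)$. Choose
$R'\ge0$ supported on $E$ with $a\in F_\gen(Y,E+R')$ and $f_*(E+R')=D$. Put
\[R''=\min(R',\lfloor\lambda A\rfloor).\]
Choose a smooth projective compactification $\ol Y$ on which the closure of $E$ is SNC. All the geometric
data, as well as \eqref{top}, descend to a finitely generated subfield $k_0\subset k$. Proposition
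\ref{polar}, applied over $k_0$ with $k_1=\Q$, shows that \eqref{hyp} is zero. So $a\in F_\gen(Y,E+R'')$ by
Proposition \ref{transfer}.

Every trait $h$ of $(X,D)$ lifts to $Y$. Theorem \ref{thmA}\ref{A1} for $(Y,E+R'')$ gives
\[c(h^*a)\le v_h(R'')+1\le\lambda v_h(\fa)+1 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Since $\omega_X(D)$ is invertible, \eqref{top} is equivalent to
\[K_{Y/X}+E-f^*D+\lambda A\ge0 .\]
We have $\sJ=f_*\sO_Y(K_{Y/X}+E-f^*D)$, so this holds for $\fa=\sJ$ and $\lambda=1$. This proves (1). For
(2), take $\fa=\sO_X(-n(D-\Delta))$ and $\lambda=1/n$, where $n\Delta$ is integral. The inequality becomes
$K_{Y/X}+E-f^*\Delta\ge0$, which says that $(X,\Delta)$ is log canonical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The point is that $R'$ can be chosen independently of $F$, $a$, and the characteristic. We may assume that
$X$ is affine. Choose $f$ so that the pullback of the ideal $\sO_X(-D)J_X^2$ is invertible. It has the form
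$\sO_Y(-E-R')$ with $R'\ge0$ and $f_*(E+R')=D$. Choose $R''$ and $\ol Y$ as in the proof of Theorem
\ref{thmB}. By Proposition \ref{polar} with $k_1=k$, the maps
\begin{equation}\label{spread}
f_*\bigl(\Omega^q(R')/\Omega^q\bigr)\to f_*\bigl(\Omega^q(R')/\Omega^q(R'')\bigr),
\qquad\Omega^q=\Omega^q_{Y/k}(\log E),
\end{equation}
are zero.

Spread all these data out over $\Lambda$, in such a way that their geometric properties hold in every
fiber. By generic flatness we may enlarge $\Lambda$ so that the finitely many direct images in
\eqref{spread} commute with base change. The maps \eqref{spread} then vanish in every fiber. We also invert
all primes up to the largest multiplicity of $E+R'$.

Now work over $k'$. Let $X'$ be open in $X_{k'}$ and $a\in F_\gen(X',D)$. Corollary \ref{crude} gives
$a\in F_\gen(f^{-1}X',E+R')$. Since $k'$ is perfect of positive characteristic, absolute and relative
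differentials agree. So Proposition \ref{transfer} applies to $f^{-1}X'$, after discarding the components
of $\ol Y$ and $E$ which do not meet it. We get $a\in F_\gen(f^{-1}X',E+R'')$. All multiplicities of
$E+R''$ are invertible in $k'$, and we conclude by Theorem \ref{thmA}\ref{A1} as before.
\end{proof}

\begin{ex}\label{ex:p}
Let $p>0$ and let $n>p$ be prime to $p$. Take $X=\A^2$ and $D=\div(g)$, where $g=y^p+x^n$. The divisor
$\frac1pD$ has multiplicity at most $1$ at every point, so $(X,\frac1pD)$ is log canonical. Thus
\eqref{top} holds with $\fa=(g)$ and $\lambda=1-1/p$. The form
\[a=\frac{dx}{g}=\frac{1}{nx^{n-1}}\dlog g\]
lies in $\Omega^1_\gen(X,D)$ by \ref{facts}\ref{f3}. For the trait $h$ given by $(x,y)=(t,0)$ we have
$h^*a=t^{-n}dt$. Hence
\[c(h^*a)=n>(1-1/p)\,n+1=\lambda v_h(\fa)+1 .\]
So Theorem \ref{thmB} and Corollary \ref{corC}(2) fail in characteristic $p$. On the other hand
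$v_h(\fj_D)=n-1$, so equality holds in Theorem \ref{thmA}\ref{A2}.
\end{ex}

\end{document}
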